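# Two cycles suffice: a short proof that regular separability of Büchi VASS is EXPSPACE-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baumann, Keskin, Meyer and Zetzsche proved that ω-regular separability of Büchi VASS is EXPSPACE-complete, and PSPACE-complete in every fixed dimension. Their proof develops a theory of non-linear inequalities in order to bound an earlier witness of inseparability. We show that the non-linearity is unnecessary. Inseparability is witnessed by two cycles that use the same edges, one affordable for each system. This criterion has a direct proof, and a single Rackoff induction bounds the whole witness. The resulting proof of the upper bounds uses only textbook facts. It does not even assume decidability.

## 1. Introduction

A *Büchi VASS* of dimension $n$ has finitely many states, an initial state, a set of final states, and finitely many transitions $(p,w,\delta,q)$. Here $w\in\Sigma^*$ is the label and $\delta\in\mathbb Z^n$ is the update, written in binary. The *effect* of a finite path is the sum of its updates.

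An infinite path from the initial state is *accepting* if its label is infinite and it enters final states infinitely often. It is *valid* if all its prefixes have non-negative effect. The language of the VASS consists of the labels of its valid accepting paths. Two languages $L_1,L_2$ are *separable* if some ω-regular language contains $L_1$ and is disjoint from $L_2$.

**Theorem 1** (Baumann, Keskin, Meyer, Zetzsche [1]). *Deciding whether the languages of two given Büchi VASS are separable is EXPSPACE-complete. For every fixed $n\ge1$, the problem is PSPACE-complete on inputs of dimension at most $n$.*

### Previous work

Baumann, Meyer and Zetzsche [2] proved decidability, with a non-primitive-recursive algorithm, and settled dimension one. To my knowledge, the only proof of Theorem 1 is the one in [1]. Its upper bound has four parts.

1. The characterisation of inseparability by "flowers" from [2]. It rests on a reduction to the Dyck language, a classification of basic separators, a pumpability construction and Farkas' lemma. Flowers obey a non-linear constraint.
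2. A small-solution theorem for singly non-linear systems of inequalities, proved by quantifier elimination and root separation.
3. A Rackoff induction that bounds the flowers.
4. A separate test that a flower is coverable, using Demri's algorithm for simultaneous unboundedness [6] and Lipton's construction [10].

### What is new

The contribution is a simpler proof of Theorem 1 in full.

- Part 1 is replaced by a symmetric, linear criterion (Lemma 2), proved from scratch in Section 3.
- Part 2 disappears. We need only one application of Carathéodory's theorem and Cramer's rule. The theorem of [1] on non-linear systems is neither used nor reproved.
- Part 4 disappears. The induction that replaces part 3 also bounds the way to the two cycles. The algorithm just guesses one witness.

Several ingredients are borrowed. Pumping and the finite graph in Section 3 come from Karp and Miller [9]. Classifying infinite paths by the edges they use infinitely often in that graph follows [2]. The removal of nondeterminism adapts an idea from [4]. The induction, and the shortening of cycles by linear algebra, follow Rackoff [11] and the extensions by Habermehl [8] and Demri [6].

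### Tools

Besides König's lemma, Cramer's rule and Savitch's theorem, the upper bounds use the following standard facts.

- **Dickson.** Every infinite sequence $x_1,x_2,\dots$ in $\mathbb N^k$ has $x_i\le x_j$ for some $i<j$.
- **Automata** [3, 13]. The ω-regular languages include those of deterministic Muller automata. They are closed under Boolean operations, and under morphic images when all image words are infinite.
- **Euler.** A *circulation* on a finite set $E$ of directed edges is a map $E\to\mathbb N$ with equal inflow and outflow at each vertex. Every circulation is a sum of simple cycles. If $E$ is strongly connected, every circulation that is positive on all of $E$ counts the edges of a closed walk, which may start at any vertex of $E$.
- **Carathéodory** [12]. A non-negative combination of vectors is a non-negative combination of linearly independent ones among them.

## 2. Witnesses

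Fix Büchi VASS $V_1,V_2$ with languages $L_1,L_2$. By splitting transitions and adding a dummy counter if needed, assume that each label is a letter or $\varepsilon$ and that each VASS has at least one counter.

The *product* $P$ has pairs of states as its states, and it has the $d\ge2$ counters of both systems. A transition of $P$ is either a pair of transitions reading the same letter, or an $\varepsilon$-transition of one system while the other stays put. Let $T$ be the set of these transitions. Let $M$ be the maximum of $2d$, $|T|$ and the absolute values of all entries of updates.

For a finite path $\pi$ of $P$, write $\lambda(\pi)$ for its label, $\Delta(\pi)\in\mathbb Z^d$ for its effect, and $\Delta_j(\pi)$ for its effect on the counters of $V_j$. A *cycle* is a path that ends in its first state. A path is *fair* if it reads a letter and each of $V_1,V_2$ enters a final state along it.

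### Configurations

A *configuration* $c$ consists of a state of $P$ and an entry $c(i)\in\mathbb N\cup\{*,\infty\}$ for each counter $i$. Entries in $\mathbb N$ are *numeric*. Adding an integer to $*$ or $\infty$ leaves it unchanged. We order entries by
$$0<1<2<\dots<*<\infty,$$
and compare configurations with the same state entrywise. The initial configuration $c_0$ has the initial state and all entries $0$.

The entry $\infty$ means that the counter can be made arbitrarily large. The entry $*$ means that it is large enough not to be watched, but is not known to be unbounded. It is needed only in Section 4.

A path $\pi$ is *enabled* at $c$ if it starts in the state of $c$ and makes no numeric entry negative at any point. It then leads to a configuration $c\cdot\pi$. The *configuration graph* has an edge $c\xrightarrow{t}c\cdot t$ for each transition $t$ enabled at $c$. We use three further notions.

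- A **pump** at $c$ is a cycle $\sigma$ enabled at $c$ whose effect is non-negative on every counter $i$ with $c(i)\ne\infty$. The configuration $c{\uparrow}\sigma$ arises from $c$ by setting to $\infty$ every counter on which $\sigma$ has positive effect.
- A **loop** at $c$ is a cycle enabled at $c$ whose effect is zero on every counter $i$ with $c(i)\neq\infty$. It traces a closed walk from $c$ in the configuration graph. Its *support* is the set of edges of that walk.
- A **twin** at $c$ is a triple $(a,b,N)$, where $a,b$ are loops at $c$, the path $ab$ is fair, $N\ge1$ is an integer, and
$$\Delta_1(a^Nb)\ge0,\qquad \Delta_2(ab^N)\ge0 .$$
Its *size* is $|a|+|b|+N$.

A *move* is either a *step* from $c$ to $c\cdot t$, of size $1$, or a pump from $c$ to $c{\uparrow}\sigma$, of size $|\sigma|$.

A **witness from $c$** is a finite sequence of moves starting at $c$, followed by a twin at the configuration reached. We record only its transitions, its cycles and its twin, so the same witness may work from several configurations. Its size is the sum of the sizes of its parts. Call $c$ **good** if there is a witness from $c$. If a move leads from $c$ to a good configuration, then $c$ is good.

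The definition of a twin multiplies the unknown $N$ by unknown effects. The key observation is that an equivalent condition constrains two loops separately and linearly.

**Lemma 2.** *There is a twin at $c$ if and only if there are fair loops $u,v$ at $c$ with the same support such that $\Delta_1(u)\ge0$ and $\Delta_2(v)\ge0$. Such $u,v$ yield a twin of size $(|u|+|v|)^2$.*

*Proof.* Given a twin, take $u=a^Nb$ and $v=ab^N$.

Conversely, view $u,v$ as circulations on their common support $E$, and put $N=|u|+|v|$. The circulations $Nu-v$ and $Nv-u$ are positive on all of $E$. By Euler's theorem they are realised by closed walks $a$ and $b$ from $c$. These are fair, and their effects vanish wherever those of both $u$ and $v$ do, so they are loops. Finally,
$$\Delta(a^Nb)=(N^2-1)\Delta(u),\qquad \Delta(ab^N)=(N^2-1)\Delta(v),$$
and $|a|+|b|+N=N(N-1)+N=N^2$. ∎

## 3. The languages are inseparable exactly when $c_0$ is good

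Moves never create the entry $*$, so it does not occur in this section. Write $c[k]$ for $c$ with every $\infty$ replaced by $k$.

**Lemma 3.** *If moves lead from $c_0$ to $c$, then for every $k\in\mathbb N$ there is a path $\pi$ enabled at $c_0$ with $c_0\cdot\pi\ge c[k]$.*

*Proof.* Use induction on the number of moves. For a step $t$ and a pump $\sigma$ at $c$ we have, respectively,
$$c[k+M]\cdot t\ \ge\ (c\cdot t)[k],\qquad c\big[k+kM|\sigma|\big]\cdot\sigma^k\ \ge\ (c{\uparrow}\sigma)[k].$$
In both cases the path on the left is enabled, and it remains enabled at any larger configuration. ∎

**Proposition 4.** *If $c_0$ is good, then $L_1$ and $L_2$ are not separable.*

*Proof.* Let a witness from $c_0$ end with the twin $(a,b,N)$ at $c$. Let $\mathcal A$ be a Büchi automaton that accepts every word of $L_1$.

Write $w\sim w'$ if the finite words $w,w'$ connect the same pairs of states of $\mathcal A$, and also connect the same pairs by paths that enter a final state. This is Büchi's congruence [3], which has finite index. So there is $e\ge1$ with $\lambda(a)^e\sim\lambda(a)^{2e}$ and $\lambda(b)^e\sim\lambda(b)^{2e}$. The fair loops
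$$x=a^{eN}b^e,\qquad y=a^eb^{eN}$$
then satisfy $\lambda(x)\sim\lambda(y)$, $\Delta_1(x)\ge0$ and $\Delta_2(y)\ge0$.

Lemma 3 with $k=M|xy|$ gives a path $\pi$ such that both $\pi x$ and $\pi y$ are enabled at $c_0$. Since $x$ is fair and $\Delta_1(x)\ge0$, the $V_1$-component of $\pi x^\omega$ is accepting and valid. Hence $\lambda(\pi)\lambda(x)^\omega\in L_1$. Likewise $\lambda(\pi)\lambda(y)^\omega\in L_2$.

The automaton $\mathcal A$ accepts the first word. Replacing each block $\lambda(x)$ by $\lambda(y)$ in an accepting run shows that it accepts the second. So $\mathcal A$ does not separate the languages. ∎

**Proposition 5.** *If $c_0$ is not good, then $L_1$ and $L_2$ are separable.*

*Proof.* **Step 1: a finite graph.** Call $c$ *saturated* if $c{\uparrow}\sigma=c$ for every pump $\sigma$ at $c$. From any $c$, at most $d$ pumps lead to a saturated configuration. Fix one and call it $\mathrm{sat}(c)$.

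Let $H$ be the deterministic graph generated from $\mathrm{sat}(c_0)$ by the edges $c\xrightarrow{t}\mathrm{sat}(c\cdot t)$, for $t$ enabled at $c$. By construction:

- **(H1)** Moves lead from $c_0$ to every vertex of $H$.
- **(H2)** After $H$ reads a path $\pi$ from $\mathrm{sat}(c_0)$, each numeric entry equals the effect of $\pi$ on that counter.
- **(H3)** The set of $\infty$-entries never shrinks along an edge. An edge on which it does not grow is an edge of the configuration graph. In particular, closed walks of $H$ are loops.

The graph $H$ is finite. Otherwise König's lemma gives an infinite walk without repeated vertices. Its set of $\infty$-entries is eventually constant. After that point, Dickson's lemma gives a vertex $c$ and a later vertex $c'\ge c$, necessarily with $c'\ne c$. By (H3), the path between them is a pump that changes $c$. But $c$ is saturated.

**Step 2: separating paths.** Let $A_j$ be the set of accepting paths of $V_j$, valid or not. Let $A\subseteq T^\omega$ be the set of paths $\xi$ of $P$ whose projections satisfy $\mathrm{pr}_1(\xi)\in A_1$ and $\mathrm{pr}_2(\xi)\in A_2$. These three sets are ω-regular. Put
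$$K_j=\{\xi\in A:\mathrm{pr}_j(\xi)\text{ is valid}\}.$$

Call a set of edges of $H$ *$j$-affordable* if it is the support of a closed walk $u$ with $\Delta_j(u)\ge0$. Let $R$ consist of those $\xi\in T^\omega$ for which, when $H$ reads $\xi$ from $\mathrm{sat}(c_0)$, one of the following happens:

- $H$ gets stuck on a transition that would make a numeric entry of $V_2$ negative;
- $H$ never gets stuck, and the set of edges used infinitely often is 1-affordable.

This describes a deterministic Muller automaton, so $R$ is ω-regular. We show that $K_1\subseteq R$ and $K_2\cap R=\emptyset$.

Let $\xi\in K_j$. By (H2), $H$ cannot get stuck because of a counter of $V_j$. Suppose it never gets stuck, and let $E$ be the set of edges used infinitely often. Cut a tail of the walk into closed walks at one vertex, each with support exactly $E$. The true counter values of $V_j$ at the cut points are non-negative. By Dickson's lemma, some non-empty block of consecutive pieces has $\Delta_j\ge0$. So $E$ is $j$-affordable.

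For $j=1$ this proves $K_1\subseteq R$. If $\xi\in K_2\cap R$, then $H$ never gets stuck, and $E$ is both 1-affordable and 2-affordable. Rotate the two closed walks so that they start at the same vertex $c$. They are loops by (H3), and they are fair because $\xi\in A$. Lemma 2 gives a twin at $c$. By (H1), $c_0$ is good, a contradiction.

**Step 3: separating words.** Let $S$ be the set of labels of the paths in
$$A_1\setminus\mathrm{pr}_1(A\setminus R).$$
It is ω-regular by the closure properties.

Let $w\in L_1$ be the label of a valid $\rho_1\in A_1$. Every $\xi\in A$ with $\mathrm{pr}_1(\xi)=\rho_1$ lies in $K_1\subseteq R$. Hence $w\in S$.

Let $w\in L_2$ be the label of a valid $\rho_2\in A_2$. Any $\rho_1\in A_1$ with label $w$ can be interleaved with $\rho_2$ into a path $\xi\in K_2\subseteq A\setminus R$. Hence $w\notin S$. ∎

The graph $H$ may be enormous, but the algorithm never constructs it.

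## 4. Good configurations have short witnesses

**Lemma 6.**

1. *A witness from $c$ is also a witness from every $c'\ge c$.*
2. *Let $c(i)\ge M\ell$ be numeric, and let $c^*$ be $c$ with this entry replaced by $*$. A witness from $c^*$ of size at most $\ell$ is also a witness from $c$.*

*Proof.* (1) Raising entries only removes or weakens the conditions on enabled paths, pumps and loops. The results of steps and pumps are monotone in $c$.

(2) The conditions on effects treat numbers and $*$ alike, and counter $i$ becomes $\infty$ at the same move in both cases, if at all. It remains to check that it is never negative before then, including inside the pumps and the loops $a,b$. This holds because the witness lists at most $\ell$ transitions, each subtracting at most $M$. ∎

**Lemma 7.** *Let $u$ be a non-empty closed walk in the configuration graph that uses at most $m$ distinct edges. There is a closed walk $u'$ of length at most $(mM)^{3d}$ with the same start and the same edge set, whose effect has the same sign ($-$, $0$ or $+$) as that of $u$ on every counter.*

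*Proof.* Let $E$ be the edge set of $u$, and let $s\in\{-1,0,1\}^d$ be the sign vector of $\Delta(u)$. For each edge of $E$ choose a simple cycle of the graph $E$ through it, and let the circulation $z$ be their sum. Then $z$ has values between $1$ and $m$ on $E$, and total weight at most $m^2$. So $mu-z$ is a circulation, and hence a sum of simple cycles of $E$.

The vector $m\Delta(u)-s$ is a non-negative combination of the vectors $s_i\mathbf e_i$, where $\mathbf e_i$ is the $i$-th unit vector. Therefore
$$s-\Delta(z)=\Delta(mu-z)-\big(m\Delta(u)-s\big)$$
is a non-negative combination of the effects $\Delta(\gamma)$ of simple cycles $\gamma$ of $E$ and the vectors $-s_i\mathbf e_i$. By Carathéodory's theorem, at most $d$ linearly independent ones suffice.

These vectors and $s-\Delta(z)$ have integer entries of absolute value at most $2m^2M$. Cramer's rule thus gives
$$k\big(s-\Delta(z)\big)=\sum_\gamma k_\gamma\Delta(\gamma)-\sum_i n_is_i\mathbf e_i$$
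with integers $k\ge1$ and $k_\gamma,n_i\ge0$. They are all at most $d!\,(2m^2M)^d\le(mM)^{2d}$, and at most $d$ of the $k_\gamma$ are non-zero.

The circulation $kz+\sum_\gamma k_\gamma\gamma$ is positive on all of $E$. Let $u'$ realise it from the start of $u$. Its effect on counter $i$ is $(k+n_i)s_i$, which has sign $s_i$. Its length is at most $(mM)^{2d}(m^2+dm)\le(mM)^{3d}$. ∎

**Proposition 8.** *Every good configuration has a witness of size at most $B=M^{(20d^2)^{2d+1}}$.*

*Proof.* The *rank* of a configuration is twice the number of its numeric entries plus the number of its $*$-entries. It is at most $2d$, and steps preserve it. It drops when a pump changes the configuration, and when a numeric entry is replaced by $*$.

We show by induction on $r$ that good configurations of rank less than $r$ have witnesses of size at most $\ell_r=M^{(20d^2)^r}$. This is vacuous for $r=0$. Assume it for $r$, put $\ell=\ell_r\ge M$, and let $c$ be good of rank $r$.

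Let $G$ be the set of good configurations reachable from $c$ by steps. A walk in the configuration graph between two members of $G$ stays in $G$. Call a member of $G$ *small* if all its numeric entries are below $M\ell$. All members of $G$ have their $*$- and $\infty$-entries in the same places. So the number of edges leaving small members is at most
$$|T|(M\ell)^d\le m:=\ell^{2d+1}.$$
For this $m$, the bound of Lemma 7 is at most $h:=\ell^{9d^2}$.

**Case 1: some member of $G$ is not small.** Take a shortest walk from $c$ to such a member $c'$. Its edges are distinct and leave small members, so its length is at most $m$.

Replace a numeric entry $c'(i)\ge M\ell$ by $*$. The result is good by Lemma 6(1) and has smaller rank, so it has a witness of size at most $\ell$. By Lemma 6(2), this is a witness from $c'$. Hence $c$ has a witness of size at most $m+\ell$.

**Case 2: all members of $G$ are small.** Then every closed walk from a member of $G$ uses at most $m$ distinct edges. Take a witness from $c$ of minimum size. It begins with steps to some $c'\in G$, followed by a pump or by the twin. By minimality these steps repeat no configuration, so there are at most $m$ of them.

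*Suppose a pump $\sigma$ follows.* For every $k$ we have $c'\cdot\sigma^k\ge c'$. By Lemma 6(1), all these configurations lie in $G$, so they are small. Thus $\sigma$ has effect zero on the numeric entries, which means that it is a closed walk from $c'$.

By minimality $c'{\uparrow}\sigma\ne c'$. So $c'{\uparrow}\sigma$ is good and has smaller rank, and it has a witness of size at most $\ell$. Lemma 7 replaces $\sigma$ by a closed walk of length at most $h$ with the same signs. This is again a pump from $c'$ to $c'{\uparrow}\sigma$. The total size is at most $m+h+\ell$.

*Suppose the twin follows.* Lemma 2 gives fair loops $u,v$ at $c'$ with equal support, $\Delta_1(u)\ge0$ and $\Delta_2(v)\ge0$. For closed walks from $c'$, all these conditions depend only on edge sets and signs of effects. So by Lemma 7 we may assume $|u|,|v|\le h$. Lemma 2 now gives a twin of size at most $4h^2$. The total size is at most $m+4h^2$.

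In every case the size is at most $m+\ell+4h^2\le6h^2\le\ell^{20d^2}=\ell_{r+1}$. Taking $r=2d+1$ proves the proposition. ∎

## 5. Proof of Theorem 1

### Upper bounds

By Propositions 4, 5 and 8, the languages are inseparable if and only if there is a witness from $c_0$ of size at most $B$.

Guess such a witness one transition at a time. Store the current configuration and the size used so far, and reject if the size exceeds $B$. While guessing a pump or one of the loops $a,b$, also store the current state and the accumulated effect. This suffices to check the definition of a pump or loop, and to compute $c{\uparrow}\sigma$. For the twin, guess $N$, keep three flags for fairness, and finally test
$$N\Delta_1(a)+\Delta_1(b)\ge0,\qquad \Delta_2(a)+N\Delta_2(b)\ge0 .$$

Apart from the product $P$, which has polynomial size, we store $O(d)$ integers of absolute value at most $MB^2$. They take
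$$O(d\log B)=2^{O(d\log d)}\log M$$
bits, and $\log M$ is polynomial in the input size. The space used is therefore exponential in general and polynomial for fixed $d$. Savitch's theorem and closure of deterministic space under complement give both upper bounds.

### Lower bounds

These are known [1, 2], and we include the short reductions for completeness. Both reduce reachability to inseparability. This suffices because both classes are closed under complement.

*EXPSPACE.* It is EXPSPACE-hard to decide whether a VASS, started with all counters zero, can reach a given state [10]. Label all its transitions by $\varepsilon$. Add a transition from that state to a new state, the only final one, which loops on the letter $\#$ without updates. The resulting language is inseparable from $\{\#^\omega\}$ exactly when the state is reachable.

*PSPACE in dimension one* (compare [5, 2]). Consider an automaton with one counter that starts at $0$ and must stay in $[0,U]$, with all numbers in binary. It is PSPACE-hard to decide whether it can reach a given state $q$ with a given value $g$ [7]. The guards allowed in [7] can be simulated by pairs of opposite updates, as noted there.

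Let $V_1$ and $V_2$ both follow the control graph and read the names of its transitions. The system $V_1$ applies the updates. The system $V_2$ first adds $U$ on an $\varepsilon$-transition and then applies the negated updates. From $q$, each can read $\#$ and enter a new state, its only final one. In doing so, $V_1$ subtracts $g$ and $V_2$ subtracts $U-g$. The final states only loop on $\#$, without updates.

The target is reachable if and only if some path enabled at $c_0$ reaches the pair of final states. If there is such a path, then $L_1\cap L_2\neq\emptyset$, so the languages are inseparable. Conversely, if they are inseparable, then $c_0$ is good by Proposition 5. Fair cycles exist only at the pair of final states, so Lemma 3 provides such a path. This proves PSPACE-hardness for every fixed $n\ge1$. ∎

## 6. Remark: where the non-linearity went

This section is not needed for the proof. In our notation, a flower of [2] consists of cycles $\alpha,\beta,\gamma$ at one vertex of a Karp–Miller graph such that
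$$\Delta_1(\alpha\beta\gamma)\ge0,\qquad\Delta_2(\alpha\beta)\ge0,\qquad\Delta_2(\alpha\beta\gamma)=t\,\Delta_2(\alpha)\ \text{ for some }t\in\mathbb Q .$$
The last condition is what led [1] to non-linear systems. Put $u=\alpha+\beta+\gamma$ and
$$v=(1+|t|-t)\,\alpha+(1+|t|)\,\beta+\gamma .$$
All three coefficients are positive, so $u$ and $v$ have the same support. Moreover $\Delta_1(u)\ge0$ and $\Delta_2(v)=|t|\,\Delta_2(\alpha\beta)\ge0$. After clearing denominators, these are the support and sign conditions of Lemma 2, in which $t$ no longer appears.

## References

1. P. Baumann, E. Keskin, R. Meyer, G. Zetzsche. Separability in Büchi VASS and singly non-linear systems of inequalities. *ICALP 2024*, LIPIcs 297, 126:1–126:19. arXiv:2406.01008.
2. P. Baumann, R. Meyer, G. Zetzsche. Regular separability in Büchi VASS. *STACS 2023*, LIPIcs 254, 9:1–9:19. arXiv:2301.11242.
3. J. R. Büchi. On a decision method in restricted second order arithmetic. *Logic, Methodology and Philosophy of Science*, Stanford University Press, 1962, 1–11.
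4. L. Clemente, W. Czerwiński, S. Lasota, C. Paperman. Regular separability of Parikh automata. *ICALP 2017*, LIPIcs 80, 117:1–117:13.
5. W. Czerwiński, S. Lasota. Regular separability of one counter automata. *Logical Methods in Computer Science* 15(2), 2019.
6. S. Demri. On selective unboundedness of VASS. *Journal of Computer and System Sciences* 79(5), 689–713, 2013.
7. J. Fearnley, M. Jurdziński. Reachability in two-clock timed automata is PSPACE-complete. *ICALP 2013*. arXiv:1302.3109.
8. P. Habermehl. On the complexity of the linear-time μ-calculus for Petri nets. *ICATPN 1997*, LNCS 1248, 102–116.
9. R. M. Karp, R. E. Miller. Parallel program schemata. *Journal of Computer and System Sciences* 3(2), 147–195, 1969.
10. R. J. Lipton. The reachability problem requires exponential space. Technical report, Yale University, 1976.
11. C. Rackoff. The covering and boundedness problems for vector addition systems. *Theoretical Computer Science* 6, 223–231, 1978.
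12. A. Schrijver. *Theory of Linear and Integer Programming*. Wiley, 1986.
13. W. Thomas. Automata on infinite objects. *Handbook of Theoretical Computer Science*, Vol. B, Elsevier, 1990, 133–191.
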